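\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\def\eps{\varepsilon}

\begin{document}

\title{Generic completeness of Floquet solutions\\ for linearized Navier Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of Yudovich's eleven problems of mathematical hydrodynamics asks whether the Floquet solutions of the Navier Stokes equations, linearized at a time periodic flow, form a complete system. We prove that they do for generic flows, in every smooth bounded plane domain and in every bounded three dimensional domain with analytic boundary. In the plane, completeness holds for every flow profile at all Reynolds numbers outside a set of capacity zero.
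\end{abstract}

\section{Introduction}

The subject of this paper is the linearization of the Navier Stokes equations at a flow $u(t,x)$ which is periodic in time,
\begin{equation}\label{lin}
\partial_t v+u\cdot\nabla v+v\cdot\nabla u+\nabla p-\Delta v=0,\qquad \nabla\cdot v=0,
\end{equation}
in a smooth bounded connected open set $\Omega\subset\RR^d$, $d=2$ or $3$, with the no slip condition
\begin{equation}\label{bc}
v=0\quad\hbox{on}\quad\partial\Omega .
\end{equation}
The units of time and length are chosen so that the period and the viscosity equal $1$, and we write $\TT=\RR/\mathbb Z$. The flow $u$ is taken in the Banach space $\cU$ of divergence free fields in $C(\TT;C^1(\overline\Omega;\CC^d))$ which are tangent to $\partial\Omega$. Complex flows serve only as a tool.

The stability of periodic flows is usually studied through Floquet solutions, that is, solutions $e^{\gamma t}\sum_{j\le n}t^jv_j(t,x)$ with $v_j$ periodic \cite{Davis,YuBook}. Whether these solutions span all perturbations is one of the problems listed by Yudovich in \cite{Yu}. For a steady flow they do, by Keldysh's theorem \cite{DH,GK,YuBook}. For periodic coefficients, the completeness theorems of Miloslavskii and Kuchment \cite{Mil}, \cite[Chapter 5]{Ku} need the spectrum of the leading operator to be sparse compared with the perturbation. For \eqref{lin} this essentially requires that separation of variables leave one space dimension; see also \cite{CLM} for scalar equations on an interval. Without such a condition, a periodic parabolic equation may have no Floquet solution at all. This happens for abstract equations \cite{EKZ,Ku}, and even for advection diffusion systems on the circle \cite{KZ}. We know of no completeness theorem for time dependent flows in a general domain.

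Let us introduce the objects we need. Let $H$ be the closure in $L^2(\Omega;\CC^d)$ of the divergence free test fields, $V=H\cap H^1_0$, and $\PP$ the orthogonal projection on $H$. Set
$$
A=-\PP\Delta,\qquad B_uv=\PP(u\cdot\nabla v+v\cdot\nabla u).
$$
Then \eqref{lin}-\eqref{bc} reads $\partial_tv+Av+B_uv=0$. We denote by $U_u(t,t')$ its solution operator and by $M_u=U_u(1,0)$ the monodromy operator. The nonzero eigenvalues of $M_u$ are the Floquet multipliers. Their generalized eigenvectors are the initial values of the Floquet solutions. We say that $u$ has the \emph{Floquet property} if
\begin{itemize}
\item the initial values of the Floquet solutions span a dense subspace of $H$, and
\item no nonzero solution of \eqref{lin}-\eqref{bc} decays faster than every exponential.
\end{itemize}
For $k\ge1$, consider the spaces of real fields
$$
\cY^k=H^k(\TT;H)\cap L^2(\TT;H^{2k}(\Omega)),\qquad \cX^k=\cY^{k+1}\cap L^2(\TT;V).
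$$
Their intersection $\cX^\infty=\bigcap_k\cX^k$ is the Fr\'echet space of smooth periodic flows which vanish on the boundary. We have $\cX^k\subset C(\TT;H^3)$, hence $\cX^k\subset\cU$. Each $u\in\cX^k$ solves the Navier Stokes equations with some force in $\cY^k$.

We prove two theorems.

\begin{theorem}\label{th-generic}
Assume that $d=2$, or that $d=3$ and $\partial\Omega$ is real analytic. For each $1\le k\le\infty$, the flows with the Floquet property form a dense $G_\delta$ subset of $\cX^k$.
\end{theorem}

\begin{theorem}\label{th-family}
Let $\mathcal D\subset\CC$ be a connected open set containing $0$, and let $s\mapsto u_s$ be a holomorphic map from $\mathcal D$ to $\cU$ with $u_0=0$. There is a set $\mathcal E$ of logarithmic capacity zero such that the following holds for $s\in\mathcal D\setminus\mathcal E$.

{\rm (i)} If $d=2$, then $u_s$ has the Floquet property.

{\rm (ii)} If $d=2$ or $3$, the multipliers $\mu$ of $u_s$, counted with algebraic multiplicity, satisfy
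$$
\#\{\mu:\ |\mu|\ge e^{-\Lambda}\}\sim c_\Omega\Lambda^{d/2}\qquad\hbox{as }\Lambda\to\infty,
$$
where $c_\Omega$ is the constant in Weyl's law for the Stokes operator.
\end{theorem}

The main example is $u_s=su$, where the profile $u\in\cU$ is arbitrary and $s$ is the Reynolds number. Recall that sets of capacity zero have Hausdorff dimension zero. In Section \ref{sec-force} we also show that, for a generic periodic force, all the regular solutions of period $1$ have the Floquet property.

These results answer Yudovich's question for typical flows, but not for every flow. We do not know whether the exceptional sets are empty. In view of \cite{EKZ,KZ}, we suspect that they are not always so.

Both theorems follow from bounds, on large circles $|z|=r$, for the operator $G$ in
\begin{equation}\label{defGE}
G(z,u)=(I-zM_u)^{-1},\qquad E(z,u)=\det(I-zM_u).
\end{equation}
We call $G$ the Green operator, since it gives the Green function of \eqref{lin} under the condition $v(0)=zv(1)$. We call $E$ the Evans function.

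The plan has some resemblance to the work of Grenier and Nguyen on the Orr Sommerfeld equation \cite{GN}. They separate slow modes from fast viscous modes, compute the latter by a WKB expansion, and bound the Green function wherever one scalar Evans function is not small. There is no ordinary differential equation here, so their estimates do not apply as such. Moreover the control of the Evans function, which is a hypothesis in \cite{GN}, has to be obtained by moving the flow.

Three ideas are borrowed. Subharmonicity in a coupling constant was used by Christiansen to count scattering resonances \cite{Chr}. That tiny perturbations of the coefficients can tame a non selfadjoint resolvent is known from the work of Hager and Sj\"ostrand, see \cite{Sj}. The action of fast waves on slow modes in Section \ref{sec-fast} is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}.

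\section{Evans function and Green operator}\label{sec-evans}

We write $(v,w)=\int_\Omega v\cdot w$, without complex conjugation. The $L^2$ norm and the operator norm are denoted by $\|\cdot\|$, the trace norm by $\|\cdot\|_1$, and singular values by $\sigma_1\ge\sigma_2\ge\dots$. Let $\varphi_j$ be a real orthonormal basis of eigenfunctions of $A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. By \cite{Met},
\begin{equation}\label{weyl}
\#\{j:\lambda_j\le\Lambda\}\sim c_\Omega\Lambda^{d/2}.
\end{equation}
In the whole paper $\Lambda$ is large and $r=e^\Lambda$.

\begin{lem}\label{lem-basic}
The map $u\mapsto M_u$ is holomorphic from $\cU$ to the trace class. Uniformly on bounded subsets of $\cU$,
\begin{equation}\label{sing}
\sigma_j(M_u)\le Ce^{-cj^{2/d}} .
\end{equation}
The same holds for $U_u(t,t')$ with $t>t'$ fixed. The operators $M_u$ and $M_u^*$ are injective.
\end{lem}

\begin{proof}
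Both $B_u$ and $B_u^*$ are bounded from $V$ to $H$. Injectivity is therefore the usual backward uniqueness theorem \cite{BT}. The Duhamel series shows that $M_u$ is holomorphic in operator norm.

If $v_1,\dots,v_N$ are independent solutions and $Q(t)$ is the orthogonal projection on their span, then \cite[Chapter V]{Te}
$$
\frac d{dt}\log\|v_1\wedge\dots\wedge v_N\|=-\Re\tr\big((A+B_u)Q(t)\big).
$$
Consequently
\begin{equation}\label{volume}
\sum_{j\le N}\log\sigma_j(M_u)\le-\inf_{t,Q}\Re\tr\big((A+B_{u(t)})Q\big),
\end{equation}
where $Q$ runs over the orthogonal projections of rank $N$ with range in $D(A)$. As quadratic forms, $\Re(A+B_u)\ge\frac12A-C$. With \eqref{weyl} this gives \eqref{sing}. Finally, a map which is holomorphic in operator norm and locally bounded in trace norm is holomorphic in trace norm.
\end{proof}

By Cauchy's estimates, all derivatives of $u\mapsto M_u$ are bounded in trace norm on bounded sets. The function $E$ is holomorphic in $(z,u)$, and $E(0,u)=1$. For $|z|=r$ we have the classical bounds \cite[Chapters IV and V]{GK}
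\begin{equation}\label{carleman}
|E(z,u)|\le P(r,u),\qquad |E(z,u)|\,\|G(z,u)\|\le P(r,u),
\end{equation}
where $P(r,u)=\prod_j(1+r\sigma_j(M_u))$. Since $\log(1+x)\le\log^+x+\min(1,x)$, the estimate \eqref{sing} gives
\begin{equation}\label{boundP}
\log P(r,u)\le\sum_j\log^+(r\sigma_j(M_u))+C\Lambda^{d/2}\le C\Lambda^{1+d/2}.
\end{equation}
We shall use the two averages
$$
m(\Lambda,u)=\int_0^{2\pi}\log^+\|G(re^{i\theta},u)\|\frac{d\theta}{2\pi},\qquad
\cN(\Lambda,u)=\int_0^{2\pi}\log|E(re^{i\theta},u)|\frac{d\theta}{2\pi}.
$$
Jensen's formula and \eqref{carleman} yield
\begin{equation}\label{jensen}
\cN(\Lambda,u)=\sum_\mu(\Lambda+\log|\mu|)_+\ge0,\qquad m(\Lambda,u)\le\log P(r,u)-\cN(\Lambda,u),
\end{equation}
where the sum is over the multipliers.

For a compact operator $M$, let
$$
\cZ(M)=\{v\in H:\ \|M^nv\|^{1/n}\to0\}.
$$
By the spectral radius formula, $\cZ(M)$ is the intersection of the kernels of the Riesz projections of the nonzero eigenvalues. Hence $\cZ(M^*)$ is the orthogonal complement of the corresponding generalized eigenvectors of $M$. The Floquet property thus means that
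$$
\cZ(M_u)=\cZ(M_u^*)=\{0\}.
$$

\begin{lem}\label{lem-crit}
Let $M=M_u$ or $M=M_u^*$, and let $v\in\cZ(M)$ with $\|v\|\le1$. Then, for all $n$ and $\Lambda$,
$$
\|M^nv\|\le2^n\exp\big(3m(\Lambda,u)-n\Lambda\big).
$$
In particular, $u$ has the Floquet property if $\liminf_{\Lambda\to\infty}m(\Lambda,u)/\Lambda<\infty$.
\end{lem}

\begin{proof}
The function $F(z)=\sum_nz^nM^nv$ is entire, and equals $(I-zM)^{-1}v$ wherever the inverse exists. The mean of the subharmonic function $\log^+\|F\|$ on $|z|=r$ is therefore at most $m(\Lambda,u)$. By Poisson's formula, $\log\|F\|\le3m(\Lambda,u)$ on $|z|=r/2$. Cauchy's inequality gives the bound. Under the last assumption we get $M^nv=0$ for some $n$, and so $v=0$.
\end{proof}

\section{Green operator along a family of flows}

This section proves Theorem \ref{th-family}. We compare $E(z,u)$ with the Evans function of the fluid at rest, for which
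$$
\cN(\Lambda,0)=\Phi(\Lambda):=\sum_j(\Lambda-\lambda_j)_+ .
$$
On modes with $\lambda_j$ of order $\Lambda$, the transport term has size $\Lambda^{1/2}$. It is a perturbation of $A-\Lambda$ except in the critical band $|\lambda_j-\Lambda|\lesssim\Lambda^{1/2}$. We first count the modes in this band.

\subsection{Modes in the critical band}

The next bound corresponds to the sharp remainder in \eqref{weyl}, see \cite{Koz}. We give a direct proof by Rellich's identity.

\begin{lem}\label{lem-band}
For $\Lambda^{1/2}\le D\le2\Lambda$, we have $\#\{j:|\lambda_j-\Lambda|\le D\}\le CD\Lambda^{d/2-1}$.
\end{lem}

\begin{proof}
For $D\ge\Lambda/2$ use \eqref{weyl}. Otherwise, by a covering, it suffices to show that the real span $\mathcal W$ of the $\varphi_j$ with $|\lambda_j-\Lambda|\le c\Lambda^{1/2}$ has dimension $O(\Lambda^{(d-1)/2})$, for some small fixed $c$.

Let $v\in D(A)$ be real and smooth, and let $X$ be a smooth real vector field. The field
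$$
v_X=X\cdot\nabla v-v\cdot\nabla X+(\nabla\cdot X)v
$$
is the divergence of an antisymmetric tensor which vanishes on $\partial\Omega$. Hence $v_X\in H$, and $(Av,v_X)=(-\Delta v,v_X)$. We integrate by parts in $((A-\Lambda)v,v_X)$. If $X$ extends the outer normal $n$, we obtain
\begin{equation}\label{rellich}
\|\partial_nv\|^2_{L^2(\partial\Omega)}\le C\big(\|\nabla v\|^2+\Lambda\|v\|^2+\|(A-\Lambda)v\|^2\big).
\end{equation}
If $X=x$, we obtain
$$
\|\nabla v\|^2=\frac12\int_{\partial\Omega}(x\cdot n)|\partial_nv|^2+\Big((A-\Lambda)v,\ x\cdot\nabla v+\frac d2v\Big).
$$
For $v\in\mathcal W$ and $c$ small, the last term is at most $\frac12\|\nabla v\|^2$. Thus $\|\partial_nv\|_{L^2(\partial\Omega)}$ is comparable to $\Lambda^{1/2}\|v\|$ on $\mathcal W$.

Now let $v\in\mathcal W$ and let $X$ be tangent to $\partial\Omega$, so that $v_X\in D(A)$. Write $Av=-\Delta v+\nabla q$. We have
$$
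\|v\|_{H^2}+\|\nabla q\|+\|(A-\Lambda)v\|_{H^1}\le C\Lambda\|v\|,\qquad \|\PP(X\cdot\nabla\nabla q)\|\le C\|\nabla q\| .
$$
Commuting $\Delta$ with $v\mapsto v_X$ therefore gives $\|(A-\Lambda)v_X\|\le C\Lambda\|v\|$. On the boundary, $\partial_nv_X=X\cdot\nabla(\partial_nv)+O(|\partial_nv|)$. We apply \eqref{rellich} to $v_X$, for finitely many $X$ which span the tangent spaces, and find
$$
\|\partial_nv\|_{H^1(\partial\Omega)}\le C\Lambda\|v\|\le C\Lambda^{1/2}\|\partial_nv\|_{L^2(\partial\Omega)} .
$$
The map $v\mapsto\partial_nv$ is injective on $\mathcal W$. The min-max principle for the Laplacian of $\partial\Omega$ then gives $\dim\mathcal W\le C\Lambda^{(d-1)/2}$.
\end{proof}

\subsection{Upper bound on the Evans function}

\begin{prop}\label{prop-upper}
Uniformly on bounded subsets of $\cU$,
$$
\log P(r,u)\le\Phi(\Lambda)+C\Lambda^{d/2}.
$$
\end{prop}

\begin{proof}
Fix $t$, and set $X=\Im u(t)$ and $J=i\PP(X\cdot\nabla)$. The operator $J$ is symmetric on $V$, and $\Re B_{u(t)}\ge J-C$ as quadratic forms. We shall prove that
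\begin{equation}\label{trace}
\tr\big((A+J-\Lambda)Q\big)\ge-\Phi(\Lambda)-C\Lambda^{d/2}
\end{equation}
for every orthogonal projection $Q$ of finite rank with range in $D(A)$. This is enough. Indeed $\Phi(\Lambda+C)\le\Phi(\Lambda)+C'\Lambda^{d/2}$, so \eqref{volume} and \eqref{trace} give
$$
\sum_j\log^+(r\sigma_j)=\max_{N\ge0}\sum_{j\le N}(\Lambda+\log\sigma_j)\le\Phi(\Lambda)+C\Lambda^{d/2},
$$
and we conclude by \eqref{boundP}.

\medskip\noindent\emph{Coupling across the band.}
Let $J_{jk}$ be the matrix of $J$ in the basis $\varphi_j$, and set $w_{jk}=\lambda_k-\lambda_j+\Lambda^{1/2}$. We claim that
\begin{equation}\label{across}
\sum_{\lambda_j\le\Lambda<\lambda_k}\frac{|J_{jk}|^2}{w_{jk}}\le C\Lambda^{d/2}.
\end{equation}
Let $v,w$ be combinations of eigenfunctions with eigenvalues at most $3\Lambda$. Then
\begin{equation}\label{comm}
|(X\cdot\nabla v,Aw)+(Av,X\cdot\nabla w)|\le C\Lambda\|v\|\|w\| .
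\end{equation}
To see this, write $Aw=-\Delta w+\nabla q$, and likewise for $v$. The fields $X\cdot\nabla v$ and $X\cdot\nabla w$ vanish on the boundary, and $\int X\cdot\nabla(\nabla v:\nabla w)=0$. Hence the two Laplacians contribute $O(\|\nabla v\|\|\nabla w\|)$. As $v_X\in H$, the pressure contributes
$$
(X\cdot\nabla v,\nabla q)=(v\cdot\nabla X,\nabla q)=O(\|v\|\|Aw\|).
$$
This proves \eqref{comm}. Taking $v=\varphi_j$ with $\lambda_j\le\Lambda$, we get the second of the bounds
$$
\sum_k|J_{jk}|^2\le C\Lambda,\qquad\sum_{\lambda_k\le3\Lambda}(\lambda_k-\lambda_j)^2|J_{jk}|^2\le C\Lambda^2 .
$$
The first one is $\|J\varphi_j\|^2\le C\lambda_j$.

By the first bound and Lemma \ref{lem-band}, the pairs with $\lambda_k-\lambda_j\le\Lambda^{1/2}$ contribute $O(\Lambda^{d/2})$ to \eqref{across}. By the first bound and \eqref{weyl}, so do the pairs with $\lambda_k-\lambda_j>\Lambda$. For $\Lambda^{1/2}\le D\le\Lambda$, the pairs with $D<\lambda_k-\lambda_j\le2D$ involve at most $CD\Lambda^{d/2-1}$ values of $j$. By the second bound they contribute $O(\Lambda^{d/2+1}D^{-2})$. Summing over $D=2^l\Lambda^{1/2}$ proves \eqref{across}.

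\medskip\noindent\emph{Block decomposition.}
We decompose $Q$ as in \cite{FLLS}. Let $\Pi$ be the spectral projection of $A$ on $[0,\Lambda]$, and $\Pi'=I-\Pi$. Then
$$
Q=\Pi-Q_-+Q_++\Pi Q\Pi'+\Pi'Q\Pi,
$$
where $Q_-=\Pi(I-Q)\Pi$ and $Q_+=\Pi'Q\Pi'$ are nonnegative. Let $\gamma_j\in[0,1]$ be the diagonal entries of $Q_-+Q_+$, and set $\Sigma=\sum_j|\lambda_j-\Lambda|\gamma_j$. We have
$$
\tr((A-\Lambda)Q)=-\Phi(\Lambda)+\Sigma,\qquad\sum_{k\ne j}|Q_{jk}|^2=Q_{jj}(1-Q_{jj})\le\gamma_j .
$$
Since the $\varphi_j$ are real, $\tr(J\Pi)=0$. Since $\pm J\le C(\Lambda^{-1/2}A+\Lambda^{1/2})$,
$$
|\tr(JQ_-)|+|\tr(JQ_+)|\le C\Lambda^{-1/2}\Sigma+C\Lambda^{1/2}\sum_j\gamma_j .
$$
The two remaining blocks contribute to $|\tr(JQ)|$ at most
$$
\sum_{\lambda_j\le\Lambda<\lambda_k}\Big(\frac12w_{jk}|Q_{jk}|^2+2\frac{|J_{jk}|^2}{w_{jk}}\Big)
\le\frac12\Sigma+\Lambda^{1/2}\sum_j\gamma_j+C\Lambda^{d/2}.
$$
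Finally, for each fixed $R\ge1$, Lemma \ref{lem-band} with $D=R\Lambda^{1/2}$ gives
$$
\Lambda^{1/2}\sum_j\gamma_j\le R^{-1}\Sigma+CR\Lambda^{d/2}.
$$
For $R$ large and then $\Lambda$ large, we obtain $|\tr(JQ)|\le\Sigma+C\Lambda^{d/2}$. This proves \eqref{trace}.
\end{proof}

\subsection{Lower bound on the Evans function}

We now prove Theorem \ref{th-family}. The functions
$$
\psi_\Lambda(s)=\Lambda^{-d/2}\big(\cN(\Lambda,u_s)-\Phi(\Lambda)\big)
$$
are subharmonic on $\mathcal D$ and vanish at $s=0$. By \eqref{carleman} and Proposition \ref{prop-upper}, they are bounded above on compact sets, uniformly in $\Lambda$.

We use three facts of potential theory \cite[Chapter 3]{Ra}. The upper limit of a sequence of subharmonic functions, locally bounded above uniformly, agrees outside a polar set with its upper semicontinuous regularization, and the latter is subharmonic. A subharmonic function on $\mathcal D$ which is not identically $-\infty$ is finite outside a polar set. A countable union of Borel polar sets is polar, that is, of capacity zero.

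Since $\psi_\Lambda(0)=0$, there is thus a polar set $\mathcal E$ such that for $s\notin\mathcal E$
\begin{equation}\label{lower}
\limsup_{n\to\infty}\psi_n(s)>-\infty,\qquad\sum_{n\ge n_0}n^{-2}\psi_{n^3}(s)>-\infty .
\end{equation}
Here the series is subharmonic because, after subtraction of constants, it is locally a decreasing limit of subharmonic functions. Fix $s\notin\mathcal E$.

By \eqref{jensen} and Proposition \ref{prop-upper},
$$
m(\Lambda,u_s)\le\Lambda^{d/2}\big(C-\psi_\Lambda(s)\big).
$$
If $d=2$, the first part of \eqref{lower} and Lemma \ref{lem-crit} give (i).

The second part of \eqref{lower} gives $\psi_{n^3}(s)=O(n^2)$. Hence, along $\Lambda=n^3$,
$$
\cN(\Lambda,u_s)=\Phi(\Lambda)+O(\Lambda^{d/2+2/3})\sim\frac{c_\Omega}{1+d/2}\Lambda^{1+d/2}.
$$
As $\cN$ increases with $\Lambda$ and $(n+1)^3/n^3\to1$, the equivalence holds for all $\Lambda\to\infty$. By \eqref{jensen}, the right derivative of $\cN$ is the counting function of the multipliers. It is monotone, so the equivalence may be differentiated. This proves (ii). \qed

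\medskip
The proof of (i) also covers the three dimensional pulsatile flows $sW(t,x_1,x_2)e_3$ in a periodic straight pipe with any smooth bounded cross section. On each axial Fourier mode, $B_u$ is bounded and $\lambda_j\ge cj$. Proposition \ref{prop-upper}, with error $C\Lambda$, then follows directly from \eqref{volume}. One takes the union of the exceptional sets over the axial modes.

\section{Approximate solutions and local perturbations}\label{sec-local}

For a general flow in dimension three, the previous section only gives $m\lesssim\Lambda^{3/2}$, which is too weak for Lemma \ref{lem-crit}. We shall instead perturb the flow in many directions.

In this section and in the next one, unless stated otherwise, $\partial\Omega$ is analytic. We fix a flow $u\in\cX^\infty$ which is a trigonometric polynomial in $t$ with coefficients analytic on $\overline\Omega$. Such flows will be called \emph{analytic}. Constants may depend on $u$, and we write $U=U_u$, $M=M_u$. For $v_0,w_1\in H$ we set
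$$
v(t)=U(t,0)v_0,\qquad w(t)=U(1,t)^{\top}w_1,
$$
where $\top$ is the transposition for $(\cdot,\cdot)$. With $S(w)=\frac12(\nabla w+\nabla w^\top)$, we have
\begin{equation}\label{weakB}
(B_hv,w)=-2\int_\Omega h\cdot S(w)v .
\end{equation}
In particular $-\partial_tw+Aw-2\PP(S(w)u)=0$.

\subsection{Slow modes}

Near $t=1/2$, the fields $v$ and $w$ vary on a fixed scale. By parabolic smoothing, each of their derivatives on $[\frac14,\frac34]\times\overline\Omega$ is bounded by $C\|v(\frac18)\|$ and by $C\|w_1\|$ respectively. We need an analytic version of this fact.

\begin{lem}\label{lem-analytic}
There is a connected neighborhood $\cO$ of $\overline\Omega$ in $\CC^d$ to which $v(\frac12)$ and $S(w)(\frac12)$ extend holomorphically, with bounds $C\|v_0\|$ and $C\|w_1\|$.
\end{lem}

\begin{proof}
We reduce to an elliptic problem, as is done for the nonlinear equations in \cite{Gi}. The coefficients are entire in $t$, so $v$ extends holomorphically in $t+i\tau$ near $1/2$, with values in $D(A)$ \cite[Section 3.4]{He}. By the regularity of the steady Stokes problem, $v$ and its mean zero pressure $p$ are holomorphic with values in every $H^m(\Omega)$. Set $\Delta'=\Delta_x+\partial_t^2+\partial_\tau^2$ and $v_{d+1}=0$. The Cauchy Riemann equations give
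\begin{align*}
-\Delta'v+\nabla_xp&=-\partial_tv-u\cdot\nabla v-v\cdot\nabla u,\\
-\Delta'v_{d+1}+(\partial_t+i\partial_\tau)p&=0,\\
\nabla_x\cdot v+(\partial_t-i\partial_\tau)v_{d+1}&=0,
\end{align*}
with $(v,v_{d+1})=0$ on $\partial\Omega$.

Let $(\xi,\eta)\in\RR^d\times\RR^2$ be dual to $(x,t,\tau)$. Multiplying $v_{d+1}$ and the second equation by numbers of modulus one, which depend only on $\eta$, turns the principal symbol into that of the Stokes system in dimension $d+1$ at the frequency $(\xi,|\eta|)$. Since $t$ and $\tau$ are tangential variables, the system is elliptic in the sense of Agmon, Douglis and Nirenberg, and the boundary conditions are complementing. Smooth solutions of such problems, with analytic coefficients and boundary, are analytic up to the boundary \cite[Chapter 6]{Mo}.

The closed, convex, balanced sets
$$
\big\{v_0:\ \|\partial^\beta v(\tfrac12)\|_{L^\infty}\le R^{1+|\beta|}\beta!\ \hbox{ for all }\beta\big\},\qquad R=1,2,\dots,
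$$
therefore cover $H$. By Baire's theorem one of them contains a ball centered at $0$. This gives the uniform bound. The same proof applies to $w$.
\end{proof}

Fix an open cube $\omega$ whose concentric double $2\omega$ has closure in $\Omega$. Take it so small that the closed polydisc whose diameters are the sides of $2\omega$ lies in $\cO$. For $x\in\omega$ and real unit vectors $\xi\perp e$, define an operator $T_{x,\xi,e}$ of rank at most one by
\begin{equation}\label{defT}
(T_{x,\xi,e}\,v_0,w_1)=(\xi\cdot v)\,\big(e\cdot S(w)e\big)\big|_{(1/2,x)} .
\end{equation}

Consider the real tensors $\Gamma_{kij}$ which are symmetric and trace free in $(i,j)$. The linear forms $\sum\Gamma_{kij}\xi_ke_ie_j$, with $\xi\perp e$, span the dual of this space. Indeed, if they all vanish at $\Gamma$, then the quadratic map $q(e)=(\sum_{ij}\Gamma_{kij}e_ie_j)_k$ is parallel to $e$. Hence $q(e)=\ell(e)e$ with $\ell$ linear, and $0=\Delta q=2\nabla\ell$ forces $\Gamma=0$. We fix finitely many pairs $(\xi_l,e_l)$, $1\le l\le L$, whose forms span, and we set
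$$
\cT=\{T_{x,\xi_l,e_l}:\ x\in\omega,\ 1\le l\le L\}.
$$
These operators are uniformly bounded, and Lipschitz in $x$, in trace norm.

\begin{prop}\label{prop-slow}
There is $C_1\ge1$ such that the following holds for small $\eps>0$. If $Z$ is an operator on $H$ with $\|Z\|\le1$ and $\|MZM\|\ge\eps$, then
$$
|\tr(ZTZT')|\ge\eps^{C_1}\qquad\hbox{for some }T,T'\in\cT .
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem-analytic} there are bounded holomorphic maps $a_k,b_{ij}:\cO\to H$ such that
$$
v_k(\tfrac12,x)=(v_0,a_k(x)),\qquad S_{ij}(w)(\tfrac12,x)=(b_{ij}(x),w_1).
$$
Set $g_{kij}(x,y)=(Zb_{ij}(y),a_k(x))$. These functions are holomorphic on $\cO\times\cO$ and bounded by a constant $C_0$.

For $f\in H$, the $k$-th component of $U(\frac12,0)ZU(1,\frac12)f$ at $x$ equals $(f,w(\frac12))$, where $w_1=Z^\top a_k(x)$. For this $w$ we have $S_{ij}(w)(\frac12,y)=g_{kij}(x,y)$. The inequalities of Korn and Poincar\'e give
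$$
\eps\le\|MZM\|\le C\|U(\tfrac12,0)ZU(1,\tfrac12)\|\le C\max_{k,i,j}\sup_{\Omega\times\Omega}|g_{kij}| .
$$
Fix indices which realize the maximum, and let $g=g_{kij}/C_0$.

Each of the $2d$ sides of $2\omega\times2\omega$ is the diameter of an upper half disc. Fix a closed ball in the product of these open half discs. By the three circles theorem along chains of balls in $\cO\times\cO$, this ball contains a point $\zeta$ with $|g(\zeta)|\ge\eps^C$. The function $\log|g|$ is nonpositive and subharmonic in each variable. Hence $\log|g(\zeta)|$ is at most its integral against the product of the harmonic measures of the half discs. These measures have densities bounded below on the middle halves of the diameters, uniformly in $\zeta$. Therefore
$$
C\log\eps\le\log|g(\zeta)|\le c\int_{\omega\times\omega}\log|g(x,y)|\,dx\,dy .
$$
The integral does not change when $g(x,y)$ is replaced by $g(y,x)$. So there are $x,y\in\omega$ with $|g(x,y)g(y,x)|\ge\eps^{C'}$.

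Define $T_xv_0=(v_0,a_k(x))\,b_{ij}(x)$. Then
$$
\tr(ZT_xZT_y)=g_{kij}(x,y)\,g_{kij}(y,x).
$$
The tensor $v_kS_{ij}(w)$ is symmetric and trace free in $(i,j)$. Hence $T_x$ is a linear combination of the $T_{x,\xi_l,e_l}$ with fixed coefficients, and the claim follows.
\end{proof}

\subsection{Fast modes}\label{sec-fast}

We now realize the elements of $\cT$, approximately, as derivatives of the monodromy operator. We write $dM(u)$, $d^2M(u)$ for the differentials of $u\mapsto M_u$. A \emph{test flow} is a real smooth divergence free field with compact support in $\mathcal Q=(\frac14,\frac34)\times2\omega$, extended periodically in time. The $C^N$ norms are taken in $(t,x)$.

\begin{prop}\label{prop-fast}
For each $N\ge1$ there is $C_2$ such that the following holds for small $\rho>0$. There are a test flow $h_0$ with $\|h_0\|_{C^N}\le\rho$, and a set $\cH$ of at most $\rho^{-C_2}$ test flows with $C^N$ norms at most $\rho^{-C_2}$, such that for every $T\in\cT$
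$$
\min_{h\in\cH}\|dM(u+h_0)h-T\|_1\le C_2\rho .
$$
\end{prop}

\begin{proof}
Let $K$ be large, $K_l=lK$ and $\theta_l=K_l\,\xi_l\cdot x+K_l^2t$. Let $\alpha\in C_c^\infty(\mathcal Q)$. Let $\phi$ be a linear combination of $\sin$ and $\cos$, with mean zero primitive $\widetilde\phi$. The field
$$
W_l[\alpha,\phi]=\alpha\,\phi(\theta_l)\,e_l+K_l^{-1}\widetilde\phi(\theta_l)\big((\xi_l\cdot\nabla\alpha)e_l-(e_l\cdot\nabla\alpha)\xi_l\big)
$$
is divergence free.

In the next two steps, all error terms carry the factor $\|v(\frac18)\|$, and those involving $w$ also carry $\|w_1\|$. We do not write these factors. As $U(\frac18,0)$ is of trace class, such bounds on a bilinear form in $(v_0,w_1)$ imply the same bounds on the trace norm of the corresponding operator.

\medskip\noindent\emph{Fast response to a slow mode.}
For a test flow $h$, let $v^h$ solve
$$
(\partial_t+A+B_u)v^h=-B_hv,\qquad v^h(0)=0 .
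$$
For $h=W_l[\alpha,\cos]$, the leading term of $v\cdot\nabla h+h\cdot\nabla v$ is $-K_l\alpha(\xi_l\cdot v)\sin\theta_l\,e_l$. The profile $\phi=\frac12(\sin-\cos)$ solves $\phi'-\phi''=\sin$. We therefore set
$$
v^{app}=K_l^{-1}W_l[\alpha(\xi_l\cdot v),\phi].
$$
When $v^{app}$ is inserted in the equation, the terms of order $K$ cancel. The residual has the form $\PP(c_+e^{i\theta_l}+c_-e^{-i\theta_l})$, with $c_\pm$ supported in $\mathcal Q$ and $\|c_\pm\|_{C^2}\le C\|\alpha\|_{C^5}$. After two integrations by parts, it is $O(K^{-2}\|\alpha\|_{C^5})$ in the dual of $L^2(0,1;D(A))$. Maximal $L^2$ regularity for the adjoint equation gives
\begin{equation}\label{wkb}
\|v^h-v^{app}\|_{L^2((0,1)\times\Omega)}\le CK^{-2}\|\alpha\|_{C^5}.
\end{equation}

\medskip\noindent\emph{Feedback on the slow modes.}
By Duhamel's formula and \eqref{weakB},
\begin{align}
(dM(u)h\,v_0,w_1)&=2\iint h\cdot S(w)v,\label{first}\\
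(d^2M(u)(h,h')v_0,w_1)&=2\iint\big(h'\cdot S(w)v^h+h\cdot S(w)v^{h'}\big).\label{second}
\end{align}
Take $h=W_l[\alpha,\cos]$ and $h'=W_{l'}[\alpha',\cos]$, and insert \eqref{wkb} in \eqref{second}. The phases $\theta_l\pm\theta_{l'}$ have spatial gradients of size at least $K$, except for $\theta_l-\theta_l$. The mean value of $\phi\cos$ is $-\frac14$. Hence
\begin{equation}\label{aka}
\begin{aligned}
(d^2M(u)(h,h')v_0,w_1)={}&-\frac{\delta_{ll'}}{K_l}\iint\alpha\alpha'\,(\xi_l\cdot v)\big(e_l\cdot S(w)e_l\big)\\
&+O\big(K^{-2}\|\alpha\|_{C^5}\|\alpha'\|_{C^5}\big).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Choice of the amplitudes.}
Fix a real $\chi\in C_c^\infty(\mathcal Q)$ equal to $1$ near $\{\frac12\}\times\overline\omega$, and set $\bar h=\sum_lW_l[\chi,\cos]$. For $x\in\omega$, let $\alpha_x$ be a standard mollifier of radius $\rho$ and integral $1$, centered at $(\frac12,x)$. Then $\|\alpha_x\|_{C^n}\le C_n\rho^{-4-n}$. We choose
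$$
K=\rho^{-10},\qquad h_{x,l}=-K_lW_l[\alpha_x,\cos].
$$
By \eqref{aka}, and by repeated integration by parts in \eqref{first},
$$
\|d^2M(u)(\bar h,h_{x,l})-T_{x,\xi_l,e_l}\|_1\le C\rho,\qquad\|dM(u)h_{x,l}\|_1\le C_n\rho^n\quad\hbox{for all }n .
$$
The $C^N$ norms of $\bar h$ and $h_{x,l}$ are bounded by a fixed power of $\rho^{-1}$. Let $h_0=\rho^q\bar h$, where $q$ is large and depends only on $N$. Then $\|h_0\|_{C^N}\le\rho$. Taylor's formula gives, in trace norm,
$$
dM(u+h_0)\,\rho^{-q}h_{x,l}=\rho^{-q}dM(u)h_{x,l}+d^2M(u)(\bar h,h_{x,l})+O\big(\rho^q\|\bar h\|_{C^1}^2\|h_{x,l}\|_{C^1}\big).
$$
The right hand side is $T_{x,\xi_l,e_l}+O(\rho)$. We take for $\cH$ the set of the $\rho^{-q}h_{x,l}$, with $1\le l\le L$ and $x$ in a grid of mesh $\rho$ in $\omega$.
\end{proof}

\section{Green operator of a generic flow}

The following bound replaces the exponent $3/2$ by $1$.

\begin{prop}\label{prop-green}
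Let $u$ be an analytic flow and $N\ge1$. There is $C$ such that, for every large $\Lambda$, some test flow $h$ satisfies
$$
\|h\|_{C^N}\le e^{-\Lambda},\qquad m(\Lambda,u+h)\le C\Lambda .
$$
\end{prop}

\subsection{Principle of the proof}

Suppose that $G$ is very large. By Section \ref{sec-local}, a second derivative of $\log E$ with respect to the flow is then very large too. This can only happen very close to a zero of $E$. By \eqref{boundP}, the number of zeros on a typical segment in the space of flows is at most a power of $\Lambda$. A random perturbation of size $r^{-C}$ is therefore enough to move away from them.

\subsection{From the Evans function to the Green operator}

Set $\eps=r^{-3}$ and $\rho=\eps^{C_1+1}$, and take $h_0$ and $\cH$ from Proposition \ref{prop-fast}. Let $h_1,\dots,h_n$ be the fields $\frac12\rho^{C_2}(h+h')$, where $h,h'\in\cH$ may be equal. Then $n\le r^C$ and $\|h_a\|_{C^N}\le1$.

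The form $(Y,Y')\mapsto\tr(ZYZY')$ is symmetric. Propositions \ref{prop-slow} and \ref{prop-fast}, followed by polarization, thus give a constant $C_3\ge2$, independent of $\Lambda$, such that
\begin{equation}\label{detect}
\max_{1\le a\le n}\Big|\tr\Big(\big(Z\,dM(u+h_0)h_a\big)^2\Big)\Big|\ge2r^{-C_3}
\end{equation}
whenever $\|Z\|\le1$ and $\|MZM\|\ge r^{-3}$. We consider the flows
$$
u^s=u+h_0+\sum_{a=1}^ns_ah_a,\qquad s\in[-\delta,\delta]^n,\qquad\delta=\frac{r^{-C_3-3}}{n}.
$$
They satisfy $\|u^s-u\|_{C^N}\le r^{-3}$. Since $dM$ is Lipschitz on bounded sets, \eqref{detect} remains true with $u^s$ in place of $u+h_0$ and with $r^{-C_3}$ on the right.

\begin{lem}\label{lem-GE}
If $|z|=r$, $s\in[-\delta,\delta]^n$ and $E(z,u^s)\ne0$, then
$$
\|G(z,u^s)\|\le r^{C_3}\Big(1+\max_a|\partial_{s_a}^2\log E(z,u^s)|\Big).
$$
\end{lem}

\begin{proof}
Write $G=G(z,u^s)$ and $M'=M_{u^s}$. We may assume that $\|G\|\ge r^2$. Let $Z=G/\|G\|$. The identity
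$$
G=I+zM'+z^2M'GM'
$$
gives $\|M'ZM'\|\ge r^{-2}(1-C/r)$. As $\|M'-M\|\le Cr^{-3}$, we get $\|MZM\|\ge r^{-3}$. On the other hand,
$$
\partial_{s_a}^2\log E=-z^2\tr\big((G\,\partial_{s_a}M')^2\big)-z\tr(G\,\partial_{s_a}^2M').
$$
For the index $a$ provided by \eqref{detect}, this yields
$$
r^{2-C_3}\|G\|^2\le|\partial_{s_a}^2\log E|+Cr\|G\| .
$$
It remains to divide by $\|G\|\ge1$.
\end{proof}

\subsection{Choice of the perturbation}

\begin{lem}\label{lem-log}
Let $f\not\equiv0$ be holomorphic near the disc $|s|\le4$, with $|f|\le1$ on this disc, and let $0<\delta\le\frac14$. Then
$$
\frac1{2\delta}\int_{-\delta}^\delta|(\log f)''|^{1/4}ds\le C\delta^{-1/2}(1+\ell),\qquad\hbox{where}\quad\ell=\frac1{2\delta}\int_{-\delta}^\delta\log\frac1{|f|}\,ds .
$$
\end{lem}

\begin{proof}
Pick $s_0\in[-\delta,\delta]$ with $|f(s_0)|\ge e^{-\ell}$. By Jensen's formula, $f$ has at most $C\ell$ zeros $\zeta_j$ in $|s-s_0|\le\frac32$. By the Borel Carath\'eodory inequality, $f'/f-\sum_j(s-\zeta_j)^{-1}$ is $O(1+\ell)$ in $|s-s_0|\le\frac34$, see \cite[Section 3.9]{Ti}. Differentiating, we obtain on $[-\delta,\delta]$
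$$
|(\log f)''|^{1/4}\le\sum_j|s-\zeta_j|^{-1/2}+C(1+\ell).
$$
Each term of the sum has mean value at most $C\delta^{-1/2}$.
\end{proof}

We can now prove Proposition \ref{prop-green}. Let $\mathbb E$ denote the average over $s\in[-\delta,\delta]^n$ and over the circle $|z|=r$. By \eqref{carleman} and \eqref{boundP},
$$
|E(z,u^s)|\le P_0:=\exp(C\Lambda^{5/2}).
$$
This remains true when one coordinate $s_a$ is complex with $|s_a|\le4$. Since $\cN\ge0$,
$$
\mathbb E\log\frac{P_0}{|E(z,u^s)|}\le C\Lambda^{5/2}.
$$
In particular $E(z,u^s)\ne0$ almost everywhere. We apply Lemma \ref{lem-log} to $E/P_0$ as a function of $s_a$, and average over the other variables. This gives
$$
\mathbb E\,|\partial_{s_a}^2\log E|^{1/4}\le C\delta^{-1/2}\Lambda^{5/2}.
$$
Both $n$ and $\delta^{-1}$ are bounded by fixed powers of $r$. Summing over $a$ and using Lemma \ref{lem-GE}, we get $\mathbb E\|G\|^{1/4}\le r^C$. By the concavity of the logarithm,
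$$
\mathbb E\log^+\|G\|\le4\log\big(1+\mathbb E\|G\|^{1/4}\big)\le C\Lambda .
$$
Hence $m(\Lambda,u^s)\le C\Lambda$ for some $s$, and we take $h=u^s-u$. \qed

\subsection{Proof of Theorem \ref{th-generic}}

Here $\Omega$ is as in the theorem. For $i,j\ge1$, let $\mathcal F_{ij}$ be the set of $u\in\cX^k$ for which there exists
\begin{equation}\label{bad}
v\in\cZ(M_u)\cup\cZ(M_u^*)\qquad\hbox{with}\qquad\|v\|\le1,\quad|(v,\varphi_i)|\ge1/j .
\end{equation}
The union of the $\mathcal F_{ij}$ is the set of flows without the Floquet property. By Baire's theorem it suffices to show that each $\mathcal F_{ij}$ is closed and has empty interior.

Let $u_\nu\to u$ with $u_\nu\in\mathcal F_{ij}$, and let $v_\nu$ be as in \eqref{bad}. Along a subsequence, $v_\nu$ converges weakly to some $v$ which satisfies the two inequalities in \eqref{bad}. We may also assume that all $v_\nu$ lie in $\cZ(M_{u_\nu})$, the case of the adjoints being identical. Take any $\kappa>0$ such that $M_u$ has no eigenvalue of modulus $\kappa$. The Riesz projections of $M_{u_\nu}$ for $\{|\mu|>\kappa\}$ converge in norm to that of $M_u$, and they annihilate $v_\nu$. The limit annihilates $v$. Thus $v\in\cZ(M_u)$, and $\mathcal F_{ij}$ is closed.

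If $d=2$, Theorem \ref{th-family} shows that $su$ has the Floquet property for real $s$ arbitrarily close to $1$. So $\mathcal F_{ij}$ has empty interior.

Let now $\partial\Omega$ be analytic. Analytic flows are dense in $\cX^k$. Indeed, we first truncate the Fourier series in time. We then write each coefficient as $A^{-1}\PP g$ and approximate $g$ by polynomials. For polynomial $g$, the field $A^{-1}\PP g$ is analytic on $\overline\Omega$ by \cite[Chapter 6]{Mo}.

If $\mathcal F_{ij}$ had an interior point, it would therefore contain an analytic flow $u$, together with all $u+h$ where $h$ is a test flow which is small in some $C^N$ norm. Let $h_\Lambda$ and $C$ be given by Proposition \ref{prop-green}. Let $v_\Lambda$ be as in \eqref{bad} for $u+h_\Lambda$. Along a sequence $\Lambda\to\infty$, the $v_\Lambda$ converge weakly to some $v\ne0$ and belong, say, to $\cZ(M_{u+h_\Lambda})$. Fix an integer $q>3C$. By Lemma \ref{lem-crit},
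$$
\|M_{u+h_\Lambda}^qv_\Lambda\|\le2^qe^{(3C-q)\Lambda}\longrightarrow0 .
$$
As $M_{u+h_\Lambda}\to M_u$ in norm, we obtain $M_u^qv=0$. This contradicts Lemma \ref{lem-basic}. \qed

\section{Generic forces}\label{sec-force}

In practice the force is prescribed, rather than the flow. Consider
\begin{equation}\label{ns}
\partial_tu+Au+\PP(u\cdot\nabla u)=f,\qquad t\in\TT .
\end{equation}

\begin{theorem}
Let $\Omega$ be as in Theorem \ref{th-generic}, and let $1\le k<\infty$. For $f$ in a residual subset of $\cY^k$, every solution $u\in\cX^k$ of \eqref{ns} has the Floquet property.
\end{theorem}

\begin{proof}
Let $\mathcal S(u)$ be the left hand side of \eqref{ns}. By Fourier series in time and Stokes regularity, $\partial_t+A$ is an isomorphism from $\cX^k$ onto $\cY^k$. The parabolic Sobolev space $H^{k+1}(\TT;L^2)\cap L^2(\TT;H^{2k+2})$ is an algebra. The operator $\PP\nabla\cdot$ maps it compactly into $\cY^k$. Hence $\mathcal S:\cX^k\to\cY^k$ is a smooth Fredholm map of index zero between separable Hilbert spaces. By Smale's theorem \cite{Sm}, its critical values form a meager set.

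The regular points of $\mathcal S$ are covered by countably many open sets, on each of which $\mathcal S$ is a homeomorphism onto an open set. By Theorem \ref{th-generic}, the flows without the Floquet property are meager in each of these sets. Their images are therefore meager in $\cY^k$. Any $f$ which lies outside these images and is not a critical value has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} C. Bardos and L. Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. \emph{Arch. Rational Mech. Anal.}, 50, 1973.

\bibitem{CLM} S.-N. Chow, K. Lu, and J. Mallet-Paret. Floquet theory for parabolic differential equations. \emph{J. Differential Equations}, 109, 1994.

\bibitem{Chr} T. Christiansen. Several complex variables and the distribution of resonances in potential scattering. \emph{Comm. Math. Phys.}, 259, 2005.

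\bibitem{Davis} S. H. Davis. The stability of time-periodic flows. \emph{Annu. Rev. Fluid Mech.}, 8, 1976.

\bibitem{DH} R. C. DiPrima and G. J. Habetler. A completeness theorem for non-selfadjoint eigenvalue problems in hydrodynamic stability. \emph{Arch. Rational Mech. Anal.}, 34, 1969.

\bibitem{EKZ} A. Eden, V. K. Kalantarov, and S. V. Zelik. Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors. \emph{Russian Math. Surveys}, 68, 2013.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer. A positive density analogue of the Lieb-Thirring inequality. \emph{Duke Math. J.}, 162, 2013.

\bibitem{FSS} U. Frisch, Z. S. She, and P. L. Sulem. Large-scale flow driven by the anisotropic kinetic alpha effect. \emph{Physica D}, 28, 1987.

\bibitem{Gi} Y. Giga. Time and spatial analyticity of solutions of the Navier-Stokes equations. \emph{Comm. Partial Differential Equations}, 8, 1983.

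\bibitem{GK} I. C. Gohberg and M. G. Krein. \emph{Introduction to the theory of linear nonselfadjoint operators}. Amer. Math. Soc., 1969.

\bibitem{GN} E. Grenier and T. T. Nguyen. Green function of Orr-Sommerfeld equations away from critical layers. \emph{SIAM J. Math. Anal.}, 51, 2019.

\bibitem{He} D. Henry. \emph{Geometric theory of semilinear parabolic equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KZ} A. Kostianko and S. Zelik. Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions. \emph{Commun. Pure Appl. Anal.}, 17, 2018.

\bibitem{Koz} A. N. Kozhevnikov. On the operator of the linearized steady-state Navier-Stokes problem. \emph{Math. USSR Sb.}, 53, 1986.

\bibitem{Ku} P. Kuchment. \emph{Floquet theory for partial differential equations}. Birkh\"auser, 1993.

\bibitem{Met} G. M\'etivier. Valeurs propres d'op\'erateurs d\'efinis par la restriction de syst\`emes variationnels \`a des sous-espaces. \emph{J. Math. Pures Appl.}, 57, 1978.

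\bibitem{Mil} A. I. Miloslavskii. Floquet theory for parabolic equations. \emph{Funct. Anal. Appl.}, 10, 1976.

\bibitem{Mo} C. B. Morrey. \emph{Multiple integrals in the calculus of variations}. Springer, 1966.

\bibitem{Ra} T. Ransford. \emph{Potential theory in the complex plane}. Cambridge Univ. Press, 1995.

\bibitem{Sj} J. Sj\"ostrand. Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations. \emph{Ann. Fac. Sci. Toulouse Math.}, 18, 2009.

\bibitem{Sm} S. Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.}, 87, 1965.

\bibitem{Te} R. Temam. \emph{Infinite-dimensional dynamical systems in mechanics and physics}. Second edition, Springer, 1997.

\bibitem{Ti} E. C. Titchmarsh. \emph{The theory of the Riemann zeta-function}. Second edition, Oxford Univ. Press, 1986.

\bibitem{YuBook} V. I. Yudovich. \emph{The linearization method in hydrodynamical stability theory}. Amer. Math. Soc., 1989.

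\bibitem{Yu} V. I. Yudovich. Eleven great problems of mathematical hydrodynamics. \emph{Mosc. Math. J.}, 3(2):711--737, 2003.

\end{thebibliography}

\end{document}
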